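# Exact degree growth and stability of monomial maps on all birational models

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $T=(\mathbb C^*)^d$, let $A=(a_{ij})$ be a nonsingular integer matrix, and let $f=f_A$ be the monomial map $x\mapsto(\prod_jx_j^{a_{ij}})_i$. Order the eigenvalues so that $|\mu_1|\ge\dots\ge|\mu_d|$, and fix $1\le k\le d-1$.

A *model* is a normal projective variety $X$ with a birational map $T\dashrightarrow X$. It need not be toric. Given an ample divisor $H$ on $X$, put $\deg_k(g)=(g^*H)^k\cdot H^{d-k}$, computed on the graph of $g$. We call $f$ *$k$-stable* on $X$ if $X$ has at worst quotient singularities and $(f^n)^*=(f^*)^n$ on $H^{2k}(X,\mathbb Q)$ for all $n$.

### Previous results

Lin [L] and Favre–Wulcan [FW] proved that the $k$-th dynamical degree is $\lambda_k=|\mu_1\cdots\mu_k|$, and that

$$\deg_k(f^n)\asymp\|\wedge^kA^n\|\asymp n^m\lambda_k^n. \tag{1}$$

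Here $m+1$ is the largest size of a Jordan block of $\wedge^kA$ with eigenvalue of modulus $\lambda_k$. Changing $(X,H)$ changes degrees by bounded factors [DS, Da], so (1) holds on every model.

If $|\mu_k|>|\mu_{k+1}|$, then $\deg_k(f^n)\sim C\lambda_k^n$ [FW]. Hu [Hu] has extended this to all dominant rational maps with $\lambda_k^2>\lambda_{k-1}\lambda_{k+1}$. Without this gap he obtains polynomial upper bounds for $\deg_k(f^n)/\lambda_k^n$.

For monomial maps without the gap, the best studied situation is

$$|\mu_{k-1}|>|\mu_k|=|\mu_{k+1}|>|\mu_{k+2}|,\qquad \mu_k/\mu_{k+1}\text{ not a root of unity}. \tag{2}$$

Following [HP, BK], Lin–Wulcan [LW] showed that under (2) the degrees on a *toric* model satisfy no linear recurrence. Nguyen [Ng] showed that their generating series has a natural boundary. Lin and Wulcan asked whether the second condition in (2), together with $|\mu_k|=|\mu_{k+1}|$, already prevents $k$-stability.

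Stable toric models are constructed under various spectral hypotheses in [Fa, JW, LW]. Obstructions valid on all models are known for surfaces [Fa, DL]. Kuznetsova [Ku] gave such an obstruction for $k=1$ and a class of matrices in $\mathrm{SL}_3(\mathbb Z)$, and for certain products.

### New results

Let $\zeta=(\mu_i/|\mu_i|)_i$, and let $G\subset(S^1)^d$ be the closure of the group generated by $\zeta$. A *trigonometric polynomial* on $G$ is a finite linear combination of characters.

**Theorem A.** For every $A$, $k$, $X$ and $H$ there is a continuous function $\Phi:G\to(0,\infty)$ such that
$$\deg_k(f^n)=n^m\lambda_k^n\bigl(\Phi(\zeta^n)+o(1)\bigr).$$
There is a finite set of trigonometric polynomials such that $\Phi$ agrees at each point with one of them. If $A$ is diagonalizable, the term $o(1)$ is $O(\theta^n)$ for some $\theta<1$.

This replaces (1) by an exact asymptotic, with no hypothesis on the spectrum or the model.

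**Theorem B.** If $\Phi$ is not a trigonometric polynomial, then $|z|=1/\lambda_k$ is a natural boundary of $\sum_n\deg_k(f^n)z^n$. This circle is a natural boundary for every $(X,H)$ if the following holds:

> **(N)** No eigenvalue of $\wedge^kA$ of modulus $\lambda_k$ has a positive real power.

Hence under (N) no iterate of $f$ is $k$-stable on any model.

Condition (2) implies (N), but (N) allows any number of eigenvalues of equal modulus. Over $\mathbb C$, Theorem B therefore extends these results of [LW, Ng] both to more matrices and to all models.

**Theorem C.** Let $k=1$ (respectively $k=d-1$). The following are equivalent.

- (a) Some iterate of $f$ is $k$-stable on some model.
- (b) Some iterate of $f$ is $k$-stable on a toric model.
- (c) Every eigenvalue of $A$ of largest (respectively smallest) modulus has a positive real power.

**Theorem D.** There is a nonsingular integer matrix $A$ whose eigenvalues of largest modulus are exactly $q$ and $q(3\pm4i)/5$, each simple, such that $f_A$ is $2$-stable on a simplicial projective toric variety.

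So the answer to the Lin–Wulcan question is yes for $k=1$ and $k=d-1$, even on non-toric models, and no in general. We do not classify $k$-stabilizable maps for $2\le k\le d-2$.

The main new tool is Proposition 2. It bounds, uniformly in $A$, how much $\deg_k$ changes when $f_A$ is composed with a translation.

## 2. Degrees of translates

Replacing $H$ by a multiple, assume $X\subset\mathbb P^r$ and $H=\mathcal O(1)$. The map $T\dashrightarrow X$ is $[P_0:\dots:P_r]$, with nonzero Laurent polynomials $P_i$. Choose a form $F$ such that $U=X\setminus\{F=0\}$ is identified with a nonempty open subset of $T$ on which no $P_i$ vanishes. Since $U$ is affine and $\mathbb C[T]$ is factorial, $U=\{P_{r+1}\ne0\}$ for some Laurent polynomial $P_{r+1}$. In this section $C$ denotes constants depending only on these data.

For a $j$-dimensional variety $Z$ and a morphism $\varphi:Z\to T$, put $\deg\varphi=\#\varphi^{-1}(U\cap\Lambda)$, where $\Lambda\subset\mathbb P^r$ is a general linear space of codimension $j$. For a closed subvariety $Y\subset T$, let $\deg Y$ be the degree of the inclusion. Both notions extend to cycles by linearity. For $w\in\mathbb Z^d$ and $s\in\mathbb C^*$, write $s^w=(s^{w_1},\dots,s^{w_d})$.

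**Lemma 1.** Let $Y$ be an effective $j$-cycle on $T$ and $w\in\mathbb Z^d$. Define $\varphi:\mathbb C^*\times Y\to T$ by $\varphi(s,y)=s^wy$. For every finite set $\Sigma\subset\mathbb C^*$ there is a number $D$ such that $D\ge\deg(s^wY)$ for all $s\in\Sigma$, and
$$\sum_{s\in\Sigma}\bigl(D-\deg(s^wY)\bigr)\le C\deg\varphi .$$

*Proof.* We may assume $Y$ irreducible. Let $Y_s$ be the closure of $s^wY\cap U$ in $X$. Take $\Lambda$ general of codimension $j$. By Bertini's theorem, $\Gamma=\varphi^{-1}(U\cap\Lambda)$ is a reduced curve or is empty. For $s\in\Sigma$, the space $\Lambda$ meets $Y_s$ transversally in $\deg(s^wY)$ smooth points, all in $U$.

Let $\bar\Gamma$ be the smooth projective model of $\Gamma$, with its maps $s:\bar\Gamma\to\mathbb P^1$ and $x=\varphi:\bar\Gamma\to X$. Then $\deg x^*\mathcal O(1)=\deg\varphi$. Let $D$ be the degree of $s$.

Fix $s_0\in\Sigma$. Each point of $\Lambda\cap Y_{s_0}$ gives exactly one point of $\bar\Gamma$ over $s_0$, and $s$ is unramified there. Every other point $p$ over $s_0$ has $x(p)\notin U$, and hence $x(p)\notin Y_{s_0}$. Thus $D-\deg(s_0^wY)$ is the sum of $\operatorname{ord}_p(s-s_0)$ over these other points. We claim that at each of them
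$$\operatorname{ord}_p(s-s_0)\le C\operatorname{ord}_p(x^*F).$$

Put $x'=(s_0/s)^wx$. On a punctured neighbourhood of $p$ it takes values in $s_0^wY$. For $P=\sum_\ell c_\ell x^\ell\in\{P_0,\dots,P_{r+1}\}$,
$$\frac{P(x')}{P(x)}-1=\sum_\ell c_\ell\,\frac{x^\ell}{P(x)}\Bigl((s_0/s)^{\langle\ell,w\rangle}-1\Bigr).$$
The finitely many functions $x^\ell/P$ are regular on $U$. So their orders at $p$ are at least $-C\operatorname{ord}_p(x^*F)$. Each bracket has order at least $\operatorname{ord}_p(s-s_0)$, whatever $w$ is.

If the claim failed, all the ratios $P(x')/P(x)$ would tend to $1$ at $p$. Then $x'$ would lie in $U$ near $p$ and would tend to $x(p)$ in $\mathbb P^r$. This gives $x(p)\in Y_{s_0}$, a contradiction.

Finally, sum the claim over all $s_0$ and $p$, and use $\sum_{p\in\bar\Gamma}\operatorname{ord}_p(x^*F)=\deg F\cdot\deg\varphi$. ∎

Let $\nu_j$ be the Euclidean operator norm of $\wedge^jA$. For $t\in T$, let $\delta(t)$ be the $k$-th degree of $x\mapsto tf(x)$.

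**Proposition 2.** Let $v\in\mathbb Z^d$, and write $v=a+Ab$ with $a,b\in\mathbb R^d$. For all $t\in T$ and $s_1\in\mathbb C^*$,
$$|\delta(s_1^vt)-\delta(t)|\le C\min\bigl(|a|\nu_{k-1}+|b|\nu_k,\ \ |a|\nu_k+|b|\nu_{k+1}\bigr).$$
The constant $C$ does not depend on $A$.

*Proof.* Let $V$ and $W$ be linear sections of $U$ of dimensions $k$ and $d-k$, with closures $\bar V,\bar W$ in $T$. For fixed $t$ and general $(V,W)$,
$$\delta(t)=\#\{x\in V: tf(x)\in W\}. \tag{3}$$
Choose $V$ and $W$ general for both $t$ and $s_1^vt$.

Put $q=|\det A|$, $w=-qA^{-1}v\in\mathbb Z^d$ and $Y=f^{-1}(t^{-1}\bar W)$. Then $s^wY=\{x:s^{qv}tf(x)\in\bar W\}$. Its degree is $\delta(t)$ for the $q$ solutions of $s^q=1$, and $\delta(s_1^vt)$ for the $q$ solutions of $s^q=s_1$. Lemma 1 gives
$$q\,|\delta(s_1^vt)-\delta(t)|\le C\deg\varphi .$$

The points counted by $\deg\varphi$ are isolated solutions $(s,x)\in(\mathbb C^*)^{d+1}$ of a system consisting of

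- $d-k+1$ equations $\sum_ic_iP_i(x)=0$, and
- $k$ equations $\sum_ic_i'P_i(s^{qv}tf(x))=0$.

By Bernstein's theorem [Be], their number is at most the mixed volume of the Newton polytopes. Polytopes of the first kind lie in a fixed multiple of the symmetric zonotope generated by the vectors $(0,e_i)$. Those of the second kind lie in a fixed multiple of the one generated by the rows of $(qv\,|\,A)$.

By monotonicity and multilinearity, the mixed volume is at most $C$ times the largest absolute value of a $k\times k$ minor of $(qv\,|\,A)$ that uses the first column. These minors are the coordinates of
$$qv\wedge(\wedge^{k-1}A)e_I=q\bigl(a\wedge(\wedge^{k-1}A)e_I+(\wedge^kA)(b\wedge e_I)\bigr),\qquad |I|=k-1.$$
The factor $q$ cancels, and the first bound follows.

For the second bound, apply Lemma 1 to $Y=t\,f_*\bar V$, $w=v$ and $\Sigma=\{1,s_1\}$. Now $\deg\varphi$ counts isolated solutions of $d-k$ equations in $x$ and $k+1$ equations in $s^vtf(x)$. The same estimate applies, with minors of size $k+1$ of $(v\,|\,A)$. ∎

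The one-parameter subgroups with $v=e_i$ generate $T$, and so do those with $v=Ae_i$. Hence
$$|\delta(t)-\delta(1)|\le C\min(\nu_{k-1},\nu_{k+1})\qquad(t\in T). \tag{4}$$
Since $\nu_j$ is the product of the $j$ largest singular values, $\min(\nu_{k-1},\nu_{k+1})\le\nu_k$. So also
$$|\delta(s^vt)-\delta(t)|\le C(|a|+|b|)\,\nu_k. \tag{5}$$

## 3. Proof of Theorem A

From now on constants may depend on $A$. Write $\lambda=\lambda_k$ and $\delta_n(t)=\deg_k(tf^n)$. The theorem is trivial if $A$ has finite order, so we exclude this case.

### Step 1. Translations that change the degree negligibly

Let $M_0\subset\mathbb Z^d$ be the saturated lattice of characters that are periodic under $A^{\mathsf T}$. Define a subtorus $S$ as follows.

- If $|\mu_k|>1$ or $|\mu_{k+1}|<1$, let $S=T$.
- Otherwise $|\mu_k|=|\mu_{k+1}|=1$, and we let $S$ be the common kernel of the characters in $M_0$.

We claim that
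$$\sup_{t\in S}|\delta_n(t)-\delta_n(1)|=o(n^m\lambda^n), \tag{6}$$
and that the left side is $O(\theta^n\lambda^n)$ with $\theta<1$ if $A$ is diagonalizable. In the first case this follows from (4), because $\min(\lambda_{k-1},\lambda_{k+1})<\lambda$.

In the second case consider the convex body $K_n=\{a+A^nb:|a|,|b|\le1\}$. Its support function is $h_n(\ell)=|\ell|+|(A^{\mathsf T})^n\ell|$. Let $\eta_n$ be the minimum of $h_n$ on $\mathbb Z^d\setminus M_0$. Then $\eta_n\to\infty$. Otherwise the orbit of some $\ell\notin M_0$ would visit a finite set infinitely often, and $\ell$ would be periodic.

If $A$ is diagonalizable, $\eta_n$ grows exponentially, by the argument of Katznelson's lemma [Ka]. Indeed, $\ell\notin M_0$ has a nonzero component for some eigenvalue that is not a root of unity. By Galois conjugation and Kronecker's theorem, it has a nonzero component for an eigenvalue $\mu$ with $|\mu|>1$. By Liouville's inequality this component has norm at least $c|\ell|^{-C}$. Hence
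$$h_n(\ell)\ge|\ell|+c'|\mu|^n|\ell|^{-C}\ge c''|\mu|^{n/(C+1)}.$$

The cocharacter lattice of $S$ is $N_0=M_0^\perp$, with dual $\mathbb Z^d/M_0$. The support function of $K_n\cap\mathbb RN_0$ is $\ell\mapsto\inf_{\ell'\in\mathbb RM_0}h_n(\ell+\ell')$. The functions $h_n$ are uniformly bounded on a fundamental domain of $M_0$. So this infimum is at least $\eta_n-C$ for $\ell\notin M_0$.

Mahler's transference theorem bounds the product of the last successive minimum of a symmetric convex body and the first minimum of its polar by a constant depending on the dimension. Thus for large $n$, the lattice $N_0$ has $\dim S$ independent vectors in $(C/\eta_n)K_n$. Their one-parameter subgroups generate $S$. Applying (5) to $A^n$ once for each vector bounds the left side of (6) by $C\|\wedge^kA^n\|/\eta_n$. This proves the claim.

### Step 2. Reduction to a fixed variety

The cardinality in (3), with $f^n$ in place of $f$, is a constructible function of the two linear spaces and of $t\in S$. Let $\bar\delta_n$ be its generic value. It equals $\delta_n(t)$ for general $t\in S$. By (6), it suffices to prove the theorem for $\bar\delta_n$.

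Since $\mathbb C$ is uncountable, we can fix one pair $(V,W)$ such that, for every $n$, the cardinality is $\bar\delta_n$ for general $t\in S$.

Let $G_0$ be the identity component of $G$, let $p=[G:G_0]$, and put $G_j=\zeta^jG_0$. Along any arithmetic progression contained in $j+p\mathbb Z$, the points $\zeta^n$ are dense in $G_j$. Every eigenvalue that is a root of unity satisfies $\mu^p=1$. Hence $f^p$ acts trivially on $T/S$.

Fix $j$ and consider only $n\equiv j\pmod p$. The set
$$\{(x,y)\in V\times W:\ y/f^n(x)\in S\}$$
does not depend on $n$. Let $R\subset T^2$ be the closure of the union of its components of dimension $e=\dim S$.

Fix a homomorphic retraction $T\to S\cong(\mathbb C^*)^e$, with matrix $\rho$. For a real $d\times d$ matrix $B$, put $\psi_B=\rho\,(-B\,|\,I)$. Then $\bar\delta_n$ is the cardinality of the general fibre of the monomial map $R\to S$ with matrix $\psi_{A^n}$. The discarded components do not dominate $S$, because the general fibre is finite.

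### Step 3. A tropical formula

We use the multiplicity formula of Sturmfels–Tevelev [ST, Theorem 1.1], as Habegger does in [Ha]. The tropicalization of $R$ is a finite union of $e$-dimensional rational cones $\sigma$ with positive weights $w_\sigma$. For an $e\times2d$ matrix $\psi$, put $p_\sigma(\psi)=w_\sigma\det(\psi|_{\mathbb Z^{2d}\cap\mathbb R\sigma})$. The formula says that for integral $\psi$, the general fibre of the corresponding map on $R$ has cardinality
$$\sum_{\sigma:\ v\in\psi\sigma}|p_\sigma(\psi)|,$$
for any $v\in\mathbb R^e$ outside a finite union of hyperplanes.

Averaging over $v$ in the unit ball, this cardinality equals
$$D(\psi)=\sum_\sigma|p_\sigma(\psi)|\cdot\angle(\psi\sigma),$$
where $\angle$ is the normalized solid angle. The angle is bounded, and it is continuous where $p_\sigma\neq0$. So $D$ is continuous on real matrices.

For rational $\psi$, the formula gives two facts:

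1. $|p_\sigma(\psi)|\le D(\psi)$ for each $\sigma$.
2. $D(\psi)=\sum_\sigma\epsilon_\sigma p_\sigma(\psi)$ for some $\epsilon_\sigma\in\{0,\pm1\}$ depending on $\psi$.

Both conditions are closed, so they hold for all real $\psi$.

### Step 4. The limit

For $g\in G$ and real $u\ge1$, let $A(g,u)$ act on the generalized eigenspace of $\mu_i$ by
$$g_i|\mu_i|^u\exp\bigl(u\log(A/\mu_i)\bigr).$$
This is a well-defined real matrix, and $A(\zeta^n,n)=A^n$.

For $g\in G_j$, the number $p_\sigma(\psi_{A(g,u)})$ is a finite sum of terms $\kappa^uu^b\phi(g)$. Here $\kappa>0$, $b\in\mathbb N$, the pairs $(\kappa,b)$ are distinct, and $\phi$ is a trigonometric polynomial not identically zero on $G_j$.

By fact 1, (1) and (6), this sum is $O(n^m\lambda^n)$ at the points $(\zeta^n,n)$. By density of the $\zeta^n$, the lexicographically largest pair $(\kappa,b)$ is at most $(\lambda,m)$. Hence, uniformly on $G_j$,
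$$u^{-m}\lambda^{-u}p_\sigma(\psi_{A(g,u)})=\phi_\sigma(g)+O(\varepsilon(u))$$
for some trigonometric polynomial $\phi_\sigma$. Here $\varepsilon(u)=1/u$ in general, and $\varepsilon(u)=\theta^u$ with $\theta<1$ if $m=0$.

Let $\mathcal F_j$ be the finite set of all sums $\sum_\sigma\epsilon_\sigma\phi_\sigma$. Put
$$E(g,u)=u^{-m}\lambda^{-u}D(\psi_{A(g,u)}).$$
By continuity, $E(g,[u,\infty))$ is an interval. By fact 2, it lies within $O(\varepsilon(u))$ of the finite set $\{\phi(g):\phi\in\mathcal F_j\}$. Its length is therefore $O(\varepsilon(u))$, uniformly in $g$.

So $E(\cdot,u)$ converges uniformly on $G_j$, with error $O(\varepsilon(u))$, to a continuous function $\Phi$. At each point $\Phi$ agrees with a member of $\mathcal F_j$. Since $\bar\delta_n=n^m\lambda^nE(\zeta^n,n)$, the asymptotic formula follows. Positivity of $\Phi$ follows from (1) and density. ∎

## 4. Proof of Theorem B

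We combine a right-limit argument, in the spirit of [BS], with the Skolem–Mahler–Lech theorem, which is also used in [Ng]. Suppose that the circle is not a natural boundary. We show that *on each $G_j$ the function $\Phi$ equals a single member of $\mathcal F_j$*. This proves the first assertion, since the indicator functions of the $G_j$ are trigonometric polynomials.

Put $b_n=n^{-m}\lambda^{-n}\deg_k(f^n)$ for $n\ge1$, and $b_n=0$ for $n\le0$. Rescaling and integrating $m$ times against $dz/z$, we see that $B(z)=\sum b_nz^n$ continues analytically across an arc of the unit circle.

Let $\chi\ne0$ be a smooth function with compact support in this arc. The Fourier coefficients of the smooth function $\chi B$ are $\sum_l\hat\chi(l)b_{n-l}$, and they tend to $0$. Let $n\to\infty$ with $\zeta^n\to g$. Dominated convergence gives
$$\sum_{l\in\mathbb Z}\hat\chi(l)\,\Phi(g\zeta^{-l})=0\qquad(g\in G). \tag{7}$$

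Choose a one-parameter subgroup $\tau:\mathbb R\to G_0$ with dense image, and put $\Phi_g(s)=\Phi(g\tau(s))$. This is a continuous selection among finitely many analytic functions, so it is piecewise analytic. Its one-sided derivatives of each order are bounded uniformly in $g$ and $s$.

Suppose that some $\Phi_g$ is not smooth. Let $r\ge1$ be the least order at which a derivative of some $\Phi_g$ jumps. Let $J(g)$ be the jump of $\Phi_g^{(r)}$ at $s=0$. All the functions $\Phi_g^{(i)}$ with $i<r$ are uniformly Lipschitz. So we may differentiate (7) term by term along $\tau$, taking the last derivative from each side. This gives
$$\sum_l\hat\chi(l)J(g\zeta^{-l})=0\qquad(g\in G).$$

Fix $g$ with $J(g)\ne0$, and put $c_n=J(g\zeta^n)$. If $c_n\ne0$ and $g\zeta^n\in G_j$, then $g\zeta^n$ is a zero of some difference $\phi-\phi'$ of members of $\mathcal F_j$ that is not identically zero on $G_j$.

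By Skolem–Mahler–Lech, infinitely many such $n$ would give an arithmetic progression of zeros of one such difference. This is impossible by density. So $(c_n)$ is nonzero and finitely supported, and $\hat\chi*c=0$. Then $\chi(z)\sum c_nz^n=0$ on the circle, which is absurd.

Thus every $\Phi_g$ is smooth and piecewise analytic, hence analytic. For $g\in G_j$, it coincides with one member of $\mathcal F_j$ along the whole line $g\tau(\mathbb R)$. This line is dense in $G_j$, which proves the statement in italics.

**The case (N).** First we show $S=T$. Otherwise $|\mu_k|=|\mu_{k+1}|=1$ and some eigenvalue is a root of unity. We could then complete the eigenvalues of modulus $>1$ to a list of $k$ eigenvalues, using roots of unity and conjugate pairs on the unit circle. The product of this list would violate (N).

So $R=\bar V\times\bar W$, and the cones $\sigma$ are products of cones of dimensions $k$ and $d-k$. Consequently $p_\sigma(\psi_B)$ is linear in $\wedge^kB$. Each member of $\mathcal F_0$ is therefore a combination of characters $\prod_{i\in I}g_i$, where $|I|=k$ and $|\prod_{i\in I}\mu_i|=\lambda$.

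By (N), all these characters are nontrivial on $G_0$. So every member of $\mathcal F_0$ has mean zero on $G_0$, and cannot equal the positive function $\Phi$. Hence the circle is a natural boundary.

Finally, $k$-stability makes the generating series rational, and (N) passes to powers of $A$. ∎

## 5. Proof of Theorem C

In the case $k=1$, put $\mathcal P=f^*$ and $B=A^{\mathsf T}$. In the case $k=d-1$, put $\mathcal P=f_*$ and $B=|\det A|\,(A^{\mathsf T})^{-1}$. In both cases $B$ has spectral radius $\lambda=\lambda_k$. Condition (c) says that its eigenvalues of modulus $\lambda$ are $\lambda$ times roots of unity. The implication (b)⇒(a) is trivial.

**(a)⇒(c).** An invariant orthant of boundary divisors is used in [Ku], after showing there that $T\dashrightarrow X$ contracts no divisor. A truncation makes any such property unnecessary.

We may assume that $f$ itself is $k$-stable on $X$. The operator $\mathcal P$ acts linearly on $\mathbb Q$-divisors and preserves effectivity. It satisfies
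$$\mathcal P\operatorname{div}(x^\ell)=\operatorname{div}(x^{B\ell}).$$
For $f_*$, this holds because the norm of $x^\ell\circ f$ is $x^{|\det A|\ell}$.

By stability and Poincaré duality, $\mathcal P^nH\cdot H^{d-1}=\deg_k(f^n)$. For an effective divisor $E$, the class $cH-E$ is effective for large $c$. Hence $\mathcal P^nE\cdot H^{d-1}=O(\deg_k(f^n))$.

Let $\mathcal E$ be the finite set of prime divisors that occur in some $\operatorname{div}(x_i)$. Define $M$ on $\mathbb Q^{\mathcal E}$ by applying $\mathcal P$ and then discarding the components outside $\mathcal E$. This is a nonnegative matrix, and $M^nE\le\mathcal P^nE$ for $E\in\mathcal E$. So its spectral radius is at most $\lambda$.

The injective map $\ell\mapsto\operatorname{div}(x^\ell)$ intertwines $B$ with $M$. So $M$ has spectral radius exactly $\lambda$, and its spectrum contains that of $B$. By Perron–Frobenius, the eigenvalues of maximal modulus of a nonnegative matrix are its spectral radius times roots of unity. This gives (c).

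**(c)⇒(b).** The orthants of any rational basis form the fan of a simplicial projective toric model. On this model, $f_A^*$ acts on $H^{2k}$ by the absolute values of the $k\times k$ minors of $A$ in that basis ([L, Theorem 4.1], [LW, §3]). So it suffices to find a rational basis in which some power of $B$ is nonnegative.

After taking a power, $\lambda$ is the only eigenvalue of $B$ of maximal modulus. Let $C$ be the companion matrix of its minimal polynomial. Over $\mathbb Q$, the matrix $B$ is a direct sum of matrices $J\otimes C$, with $J$ a unipotent Jordan block, and of a matrix $C'$ of spectral radius $<\lambda$.

Both $C$ and $C\oplus C'$ have $\lambda$ as a simple, strictly dominant eigenvalue, with the same right eigenvector $y$. For each of the two matrices, choose a rational basis spanning a narrow cone around $y$. In these bases, $y$ and the left eigenvector have positive coordinates.

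Merge $C'$ with the invariant diagonal block of one summand $J\otimes C$, and use the second basis there. Use the first basis on all other diagonal blocks. Each nonzero block of $B^n$, suitably normalized, then converges to a positive matrix of rank one. So $B^n\ge0$ for large $n$. ∎

## 6. Proof of Theorem D

The model will be a weighted blow-up of $\mathbb P^d$ at a torus-fixed point. Every iterate of $f$ will act on $H_4$ as a multiple of the same projector of rank one. The notation of this section is independent of the previous ones.

### 6.1. A planar configuration

Let $M$ be a large integer and $d=6M+9$. Index the coordinates of $\mathbb R^d$ by

- two chains $a_0,\dots,a_{3M+3}$ and $b_0,\dots,b_{3M}$, which share their ends $a_0=b_0$ and $a_{3M+3}=b_{3M}$ and are otherwise disjoint;
- six extra indices $p_j,p_j'$, for $j=0,1,2$.

Give $a_j,b_j,p_j,p_j'$ the *colour* $j\bmod3$. Define weights by $\omega_{p_0}=\omega_{p_0'}=2$ and $\omega_i=1$ for all other $i$, except that $\omega_{a_0}$ will be chosen below.

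For a $d\times2$ matrix $\gamma$ with rows $\gamma_i$, put
$$Q_0(\gamma)=\sum_j\det(\gamma_{a_j},\gamma_{a_{j+1}}),\qquad Q_1(\gamma)=\sum_j\det\Bigl(\frac{\gamma_{b_j}}{\omega_{b_j}},\frac{\gamma_{b_{j+1}}}{\omega_{b_{j+1}}}\Bigr).$$
Let $u$ be the matrix whose rows of colours $0,1,2$ are $(0,0),(1,0),(0,1)$ respectively. Then $Q_0(u)=M+1$ and $Q_1(u)=M$.

We now construct a rational matrix $\alpha$ with the same two values. Place its rows $\alpha_{a_j}$ in order on the arc $x^2+y^2=1$, and its rows $\alpha_{b_j}$ in order on the arc $(x-1)^2+(y-1)^2=1$. Both arcs run from $(1,0)$ to $(0,1)$ inside the unit square. Use rational points, with mesh tending to $0$ as $M\to\infty$, and with $\alpha_{b_1}$ lower than $\alpha_{a_1}$. For $\omega_{a_0}=1$ we have $Q_0\to\pi/2$ and $Q_1\to2-\pi/2$.

Stretch the two axes by rational factors $R_1,R_2$, both tending to infinity with $M$, so that $Q_0(\alpha)=M+1$. Then $Q_1(\alpha)<M$ for large $M$. Since $Q_1(\alpha)$ is an increasing affine function of $1/\omega_{a_0}$, there is a rational $\omega_{a_0}\in(0,1)$ with $Q_1(\alpha)=M$. Fix this value.

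Put
$$\Pi_0=\operatorname{conv}(0,\alpha_{a_j}),\qquad \Pi_1=\operatorname{conv}(\alpha_{b_j}/\omega_{b_j})+\mathbb R_{\ge0}^2 .$$
The listed points are exactly the vertices. Apart from the two ends, the $\alpha_{b_j}$ are interior to $\Pi_0$, and the $\alpha_{a_j}$ are interior to $\Pi_1$.

Let $z=(2R_1/3,2R_2/3)$. Both $(2/3,2/3)$ and $(1/3,1/3)$ lie strictly between the two arcs. So we can fix $M$ so large that the closed disc $\mathbb D$ of radius $10$ about $z$ lies in the interiors of $\Pi_0$, $\Pi_1$ and $2\Pi_1$. The six remaining rows of $\alpha$ will lie in $\mathbb D$.

### 6.2. The variety

Let $\Delta$ be the star subdivision at $e_*=\sum\omega_ie_i$ of the fan of $\mathbb P^d$, whose rays are generated by the $e_i$ and $e_0=-\sum e_i$. The toric variety $X=X(\Delta)$ is simplicial and projective.

Let $H$ be the pullback of the hyperplane class. Normalize the exceptional class $E$ so that the divisor of the ray $e_i$ has class $H-\omega_iE$. Then $HE=0$, and $H^2,E^2$ span $H^4(X,\mathbb Q)$.

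Let $\Delta_j$ be the union of the cones of dimension at most $j$. If $x\in\Delta_{d-2}$, one of the following holds:

- the minimum of the list $(0,x_i)$ is attained at least three times;
- all $x_i>0$, and the minimum of the $x_i/\omega_i$ is attained at least three times.

A supporting line of $\Pi_0$ or $\Pi_1$ contains at most two vertices. So if $\alpha'$ agrees with $\alpha$ on the chains and has its other rows in $\mathbb D$, then
$$\alpha'v\notin\Delta_{d-2}\qquad\text{for all }v\in\mathbb R^2\setminus0. \tag{8}$$

### 6.3. The matrix

Give the index $0$ colour $0$. For a small rational $\eta>0$, put $t_i=\eta$ for $i=0$ and for all chain indices. Choose $t_{p_j}=t_{p_j'}$ so that the $t_i$ of each colour sum to $1$.

Let $c_0,c_1,c_2$ be the column vectors $(-1,-1),(1,0),(0,1)$. Define $\pi:\mathbb R^d\to\mathbb R^2$ by $\pi e_i=t_ic_j$ when $i$ has colour $j$. This formula then also holds for $i=0$, and $\pi u=I$. Moreover
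$$\pi e_*=\Bigl(\sum\nolimits_{i\ne0\text{ of colour }0}\omega_it_i-1\Bigr)c_0,$$
which tends to $c_0$ as $\eta\to0$.

Put $\alpha_{p_0}=\alpha_{p_0'}=z$. Determine $\alpha_{p_j}=\alpha_{p_j'}$ for $j=1,2$ by the condition $\pi\alpha=I$. As $\eta\to0$, these rows tend to $z+(1,0)$ and $z+(0,1)$. Fix $\eta$ so small that they are within distance $2$ of $z$, that $t_{p_1}\ge1/4$, and that $\pi e_*$ is a positive multiple of $c_0$.

Let $P$ be the orthogonal projection onto the line spanned by $e=e_{p_1}-e_{p_1'}$. Then $\pi e=0$ and $P\alpha=Pu=0$.

Next we find a rational $d\times2$ matrix $\beta$ such that $Q_0$ and $Q_1$ are constant along the path
$$\gamma(s)=(1-s)\alpha+su+s(1-s)\beta .$$
Since $Q_0(\alpha)=Q_0(u)$, we have $Q_0((1-s)\alpha+su)=M+1+\kappa s(1-s)$ for some $\kappa$. A row $y$ of $\beta$ in position $a_1$ adds
$$s(1-s)\det\bigl(y,\ (1-s)(\alpha_{a_2}-\alpha_{a_0})+s(0,1)\bigr).$$
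The vectors $\alpha_{a_2}-\alpha_{a_0}$ and $(0,1)$ are independent. So we can choose $y$ to make this determinant identically $-\kappa$. The row $b_1$ corrects $Q_1$ in the same way. Let all other chain rows of $\beta$ be zero.

Put $\beta_{p_0}=(1,0)$ and $\beta_{p_0'}=(0,1)$. Choose $\beta_{p_j}=\beta_{p_j'}$ for $j=1,2$ so that $\pi\beta=0$.

With $\beta'=u-\alpha+\beta$ we have $\gamma(s)=\alpha+s\beta'-s^2\beta$. The four columns of $\beta'$ and $\beta$ lie in $\ker\pi\cap\ker P$. They are independent, as one sees from the rows at the two chain ends and then from the rows $p_0,p_0'$. Thus
$$\mathbb Q^d=\operatorname{im}\alpha\oplus\mathbb Qe\oplus\operatorname{im}\beta'\oplus\operatorname{im}\beta\oplus N',\qquad N'\subset\ker\pi\cap\ker P .$$

Let $K=\frac15\left(\begin{smallmatrix}3&-4\\4&3\end{smallmatrix}\right)$. For a small rational $\epsilon>0$, define $A_0\in \mathrm{GL}_d(\mathbb Q)$ by
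$$A_0\alpha=\alpha K,\quad A_0e=e,\quad A_0\beta'=\epsilon\beta'K,\quad A_0\beta=\epsilon^2\beta K,\quad A_0|_{N'}=\epsilon .$$
Its eigenvalues of largest modulus are $1$ and $(3\pm4i)/5$. For all $n\ge1$,
$$A_0^nu=\gamma(\epsilon^n)K^n,\qquad A_0^n=\alpha K^n\pi+P+O(\epsilon), \tag{9}$$
with the error uniform in $n$. Since $\det K=1$,
$$Q_0(A_0^nu)=M+1,\qquad Q_1(A_0^nu)=M. \tag{10}$$

### 6.4. The action on homology

Call a real $d\times d$ matrix $B$ *good* if $Bx\notin\Delta_{d-2}$ for every nonzero $x\in\Delta_2$. This is an open condition.

The matrices $\alpha g\pi+sP$, with $g\in \mathrm{SO}(2)$ and $0\le s\le1$, are good. To see this, let $0\ne x\in\Delta_2$. The map $\pi$ sends every ray generator to a positive multiple of $c_0$, $c_1$ or $c_2$, so $\pi x\ne0$. The map $P$ kills all ray generators except $e_{p_1}$ and $e_{p_1'}$. With $t_{p_1}\geq 1/4$, this gives $|Px|\le4|\pi x|$. Hence $(\alpha g\pi+sP)x=\alpha'(g\pi x)$, where $\alpha'$ is obtained from $\alpha$ by moving the rows $p_1,p_1'$ by at most $4$. Now (8) applies.

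These matrices form a compact connected set. By (9), we can fix $\epsilon$ so that *all $A_0^n$ with $n\ge1$ lie in the connected component $\mathcal C$ of the set of good matrices that contains $\alpha\pi$.*

Let $Z\in H_4(X,\mathbb Q)$ and $C\in H^4(X,\mathbb Q)$. For cones $\sigma$ of dimension $2$ and $\tau$ of dimension $d-2$, let $Z(\sigma)$ and $C(\tau)$ be the intersection numbers with the corresponding orbit closures. Let $N_\sigma,N_\tau$ be lattice bases of their spans. The fan displacement rule ([FS]; see [L, §3]) gives
$$f_{B*}Z\cdot C=\sum_{(\sigma,\tau):\ v\in B\sigma-\tau}Z(\sigma)\,C(\tau)\,|\det(BN_\sigma,N_\tau)| \tag{11}$$
for nonsingular integral $B$ and generic $v$. The right side is homogeneous of degree $2$ in $B$. We use it to define $f_{B*}$ for $B\in\mathrm{GL}_d(\mathbb Q)$.

At a good matrix $B_0$, possibly singular, the $d$ generators of $B_0\sigma-\tau$ satisfy no nontrivial nonnegative relation. So for $v$ generic with respect to $B_0$, the set of pairs in (11) and the signs of their determinants are constant near $B_0$. Hence (11) is locally polynomial in $B$, and so it is given by a single polynomial on $\mathcal C$.

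We compute this polynomial near $B_0=\alpha\pi$. Take $v=\alpha v_0+v_1$, where $v_0=(1,1)$ and $v_1$ is small and generic. Then $v\in B_0\sigma-\tau$ if and only if there is $w\in\mathbb R^2$ with
$$\alpha w-v_1\in\tau,\qquad v_0+w\in\pi\sigma .$$
By (8), the first condition forces $w=O(|v_1|)$. The second then says exactly that $\sigma=\langle e_i,e_j\rangle$, with $i$ of colour $1$ and $j$ of colour $2$. For all these cones
$$Z(\sigma)=Z\cdot(H-E)^2=Z\cdot H^2+Z\cdot E^2=:L(Z).$$
The sum of the corresponding bivectors $e_i\wedge e_j$ is the wedge product of the two columns of $u$. Therefore, on $\mathcal C$,
$$f_{B*}Z\cdot C=L(Z)\,q_C(Bu),\qquad q_C(\gamma)=\sum_\tau\pm\, C(\tau)\det(\gamma,N_\tau). \tag{12}$$
The last sum is over the cones $\tau$ that meet $\operatorname{im}\alpha-v_1$, and the sign is that of $\det(\alpha,N_\tau)$.

It remains to identify $q_C$. Let $\gamma$ be an integral positive multiple of a rational matrix close to $\alpha$. By the displacement rule again, $q_C(\gamma)$ is the degree of the pullback of $C$ to a toric surface resolving the monomial map $(\mathbb C^*)^2\to X$ with matrix $\gamma$.

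- The pullback of $H$ has polygon $\operatorname{conv}(0,\gamma_i)$. Its self-intersection is twice the area of this polygon, which is $Q_0(\gamma)$.
- The pullback of $E$ is given by the piecewise linear function $v\mapsto\max(0,\min_i\gamma_iv/\omega_i)$. Its self-intersection is minus twice the area between the origin and the chain $\gamma_{b_j}/\omega_{b_j}$, which is $-Q_1(\gamma)$.

So $q_{H^2}=Q_0$ and $q_{E^2}=-Q_1$ as polynomials.

Let $\Theta\in H_4(X,\mathbb Q)$ be the class with $\Theta\cdot H^2=M+1$ and $\Theta\cdot E^2=-M$. Choose a positive integer $q$ such that $A=qA_0$ is integral. By (10) and (12),
$$(f_A^n)_*Z=q^{2n}L(Z)\,\Theta\qquad(n\ge1).$$
Since $L(\Theta)=(M+1)-M=1$, we get $(f_A^n)_*=(f_{A*})^n$ on $H_4$. By duality, $f_A$ is $2$-stable on $X$. ∎

In every ordering of the eigenvalues of this matrix by decreasing modulus, $|\mu_2|=|\mu_3|$ and $\mu_2/\mu_3$ is not a root of unity. So it satisfies the hypothesis of the Lin–Wulcan question.
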